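\documentclass[10pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.7cm]{geometry}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{Theorem}{Theorem}
\newtheorem{Assumption}{Assumption}
\newtheorem{Lemma}{Lemma}
\newtheorem{Proposition}{Proposition}
\newcommand{\bR}{\mathbb R}
\newcommand{\bE}{\mathbb E}
\newcommand{\bP}{\mathbb P}
\newcommand{\bX}{\mathbb X}
\newcommand{\cL}{\mathcal L}
\newcommand{\cN}{\mathcal N}
\newcommand{\cR}{\mathcal R}
\newcommand{\inr}[1]{\langle #1\rangle}
\DeclareMathOperator{\sign}{sign}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator*{\argmin}{argmin}

\begin{document}

\title{A short proof of the sharp convergence rate\\ of the estimation error of LASSO}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Lecu\'e and Shang proved matching upper and lower bounds for the estimation error of the LASSO in Gaussian linear regression with diagonal covariance. We give a short proof of both bounds. A single Gaussian comparison, evaluated at an explicit test point, shows that the error is close to the risk of soft thresholding whenever this risk is small. The argument is the same for every covariance and every tuning parameter. It also removes the window of tuning parameters excluded from the original upper bound.
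\end{abstract}

\section{Introduction}

Let $p>N$ and $\Sigma=\operatorname{diag}(\sigma_1,\dots,\sigma_p)$ with all $\sigma_j>0$. We observe $y=\bX\beta^\star+\xi$, where $\beta^\star\in\bR^p$ is fixed, the $N$ rows of $\bX$ are independent $\cN(0,\Sigma)$ vectors, and $\xi\sim\cN(0,\sigma_\xi^2I_N)$ is independent of $\bX$, with $\sigma_\xi>0$. For $\lambda>0$, the LASSO is any
\[
\hat\beta\in\argmin_{\beta\in\bR^p}\Big(\frac1{2N\lambda}\|y-\bX\beta\|^2+\|\beta\|_1\Big),
\]
where $\|\cdot\|$ is the Euclidean norm. Lecu\'e and Shang \cite{LS26} determined the order of $\|\Sigma^{1/2}(\hat\beta-\beta^\star)\|^2$ for each individual signal. This paper gives a much shorter proof of their result.

Throughout, $c$ and $C$ are positive absolute constants that may change from line to line. The symbols $\lesssim$, $\asymp$ and $O(\cdot)$ hide only absolute constants. For $I\subset[p]$, the vector $x_I$ is $x$ with its coordinates outside $I$ set to zero.

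\subsection{Main results}

We begin with the rate of \cite{LS26}. For $G\sim\cN(0,1)$ and $\tau\ge0$, put
\[
Q(\tau)=\bP\{|G|>\tau\},\qquad D(\tau)=\bE(|G|-\tau)_+^2,\qquad S_\tau(x)=\sign(x)(|x|-\tau)_+ .
\]
Let $J=\{j\in[p]:\sigma_j|\beta_j^\star|>\lambda\}$, and suppose $|J^c|>N$. For $0<s\le N$, define $z_s$ and $d_s$ by
\[
\sum_{j\in J^c}Q\big(z_s/\sqrt{\sigma_j}\big)=s,\qquad d_s=\sum_{j\in J^c}D\big(z_s/\sqrt{\sigma_j}\big).
\]
Then $0<d_s<s$ by Lemma~\ref{lem:gauss}. Let $q\in(0,N)$ solve the calibration equation
\begin{equation}\label{eq:calib}
\frac{z_q(N-q)}{\sqrt{N(N-d_q)}}=\frac{\sqrt N\lambda}{\sigma_\xi}.
\end{equation}
A solution exists because the left side is continuous on $(0,N]$, tends to $\infty$ at $0$, and vanishes at $N$. We never use its uniqueness. The rate is
\[
r^2=\sigma_\xi^2\frac{|J|}N+\lambda^2\sum_{j\in J}\sigma_j^{-1}+\|\Sigma^{1/2}\beta^\star_{J^c}\|^2+\frac{\sigma_\xi^2d_q}{N-d_q}.
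\]
Finally, let $L=\log(e|J^c|/N)$, and let $z_N^{\rm all}$ solve $\sum_{j=1}^pQ(z_N^{\rm all}/\sqrt{\sigma_j})=N$. In the following assumptions, $c_0>0$ is a sufficiently small absolute constant.

\begin{Assumption}\label{ass:upper}
We have $1\le|J|\le c_0N$ and $r^2\le c_0\sigma_\xi^2$, and one of the following holds.
\begin{enumerate}
\item $\Sigma=I_p$, $N\le c_0|J^c|$ and $\lambda\ge\sigma_\xi/\sqrt N$. If $\lambda\le2^{-9}\sigma_\xi\sqrt{L/N}$, then also $|J|L^2\le c_0N$.
\item $|J^c|>N$ and $\lambda\ge8\sigma_\xi z_N^{\rm all}/\sqrt N$.
\end{enumerate}
\end{Assumption}

\begin{Assumption}\label{ass:lower}
We have $1\le|J|\le c_0N$, and one of the following holds.
\begin{enumerate}
\item $\Sigma=I_p$, $N\le c_0|J^c|$ and $\lambda\ge\sigma_\xi/\sqrt N$.
\item $|J^c|>N$, $\lambda\ge8\sigma_\xi z_N^{\rm all}/\sqrt N$ and $r^2\le c_0\sigma_\xi^2$.
\end{enumerate}
\end{Assumption}

\begin{Theorem}\label{theo:upper}
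Under Assumption~\ref{ass:upper},
\[
\bP\big\{\|\Sigma^{1/2}(\hat\beta-\beta^\star)\|^2\le Cr^2\big\}\ge1-C\exp\big(-c(|J|+d_q)\big).
\]
\end{Theorem}

\begin{Theorem}\label{theo:lower}
Under Assumption~\ref{ass:lower},
\[
\bP\big\{\|\Sigma^{1/2}(\hat\beta-\beta^\star)\|^2\ge cr^2\big\}\ge1-C\exp(-c|J|).
\]
\end{Theorem}

These statements contain Theorems~1 and~2 of \cite{LS26}. There, both exponents are $\min\{|J|,d_q\}$, and the isotropic upper bound also excludes $2^{-9}<\lambda\sqrt{N/L}/\sigma_\xi<2^8$.

We deduce both theorems from a comparison with soft thresholding. Set
\[
\theta_j=\frac{\sqrt{N\sigma_j}}{\sigma_\xi}\,\beta_j^\star,\qquad \tau_j=\frac{z_q}{\sqrt{\sigma_j}},\qquad
\cR^2=\sum_{j=1}^p\bE\big(S_{\tau_j}(\theta_j+G)-\theta_j\big)^2,\qquad\rho^2=\cR^2+|J|.
\]

\begin{Theorem}\label{theo:soft}
There is an absolute constant $\delta_0>0$ such that the following holds for every diagonal $\Sigma$, every $\beta^\star$ and every $\lambda>0$ with $|J^c|>N$. If $0<\delta\le\delta_0$ and $\rho\le\delta\sqrt N$, then, with probability at least $1-C\exp(-c\delta^2\rho^2)$,
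\[
\bigg|\frac{\sqrt N}{\sigma_\xi}\,\|\Sigma^{1/2}(\hat\beta-\beta^\star)\|-\cR\bigg|\le C\sqrt\delta\,\rho .
\]
\end{Theorem}

Theorem~\ref{theo:soft} is proved in Appendix~\ref{sec:soft}, and Theorems~\ref{theo:upper} and~\ref{theo:lower} in Appendices~\ref{sec:upper} and~\ref{sec:lower}. The standard results that we use are stated in Appendix~\ref{sec:tools}. No result of \cite{LS26} is assumed.

\subsection{Example}

Take $\Sigma=I_p$ and $\beta^\star=0$, so that $\rho^2=\cR^2=d_q$. If $1\ll d_q\ll N$, Theorem~\ref{theo:soft} gives $\|\hat\beta\|^2=(1+o(1))\sigma_\xi^2d_q/N$ in probability, however small $\lambda$ is. As $\lambda\downarrow0$ we have $d_q\to d_N$, and $d_N\sim N/\log(p/N)$ when $p/N\to\infty$. This agrees with the error $\sigma_\xi^2/\log(p/N)$ found for basis pursuit by Wang, Donhauser and Yang \cite{WDY22}.

\section{Why is there a short proof?}

\subsection{Comparison with existing results}

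\paragraph{The original proof.}
The proof in \cite{LS26} studies $\hat\beta_J$ and $\hat\beta_{J^c}$ separately, and it treats small $\lambda$, large $\lambda$ and anisotropic designs by different arguments. Its upper bound uses a random effective loss, Gluskin's theorem, volume estimates, generic chaining and restricted isometry. Its lower bound uses a small-ball estimate and a uniform counting lemma. Both also rely on the Convex Gaussian Min-max Theorem (CGMT), which is applied to several different problems, with an analysis of their random saddle points.

Of these tools we keep only the CGMT, and we apply it to one objective. We also borrow the leave-out argument for the bias from \cite[Appendix~B.1]{LS26}. It is needed only when $\rho\gtrsim\sqrt N$, and Proposition~\ref{prop:bias} gives a shortened, complete proof. Conditioning on the noise, Gaussian isoperimetry, and the use of a fixed calibrated dual value all appear in parts of \cite{LS26} as well.

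\paragraph{LASSO and soft thresholding.}
The link between the two is well known. Bayati and Montanari \cite{BM12} proved it in the proportional regime. The approach through Gordon's inequality \cite{Gor88} was developed in \cite{Sto13,OTH13,TOH15}. Our way of passing from optimal values to minimizers, through the curvature of the auxiliary objective around a soft-thresholded vector, follows Miolane and Montanari \cite{MM21}; see also \cite{CMW23}. Their constants depend on the aspect ratio and on the range of $\lambda$.

For vanishing risk, Bellec and Kuchibhotla \cite{BK19} approximate a sufficiently regularized LASSO by a proximal map. Han \cite{Han23} obtains exact asymptotics for constrained least squares when the residual is non-degenerate. In the sequence model, Shang \cite{Sha26} uses strong convexity to replace a random multiplier by a deterministic one. The step that we have not seen elsewhere is the correction described next, which makes the comparison uniform as the residual degenerates.

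\subsection{The idea of the proof}

After normalization, the CGMT replaces the LASSO objective by $e(w)_+^2/(2N)+f(w)$, where $f$ is the penalty and $e(w)$ is a scalar residual. We replace the first term by its tangent at $e=Na$, where $a=\sqrt N\lambda/(\sigma_\xi z_q)$. This gives a lower bound which, up to small errors, is $a$ times a soft-thresholding objective. Its curvature is $a$.

We then need one point at which this lower bound is nearly attained. The loss from taking the tangent is at most $(e-Na)^2/(2N)$. At the soft-thresholded vector, this loss is negligible when $a\ge1/2$, but it can swamp the curvature when $a$ is small. In that case, however, $q>N/2$. Rescaling the thresholded coordinates in $J^c$ by a factor $1+\kappa$ then changes $e$ by about $-\kappa q$, so a small $\kappa$ makes $e=Na$ exactly. No sign changes, and so the cost is $O(a\kappa^2\rho^2)$, which carries the required factor $a$. No saddle point has to be located.

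\section{Summary and Outlook}

Under Assumption~\ref{ass:upper}, the rate $r^2$ is of the order of $\sigma_\xi^2\cR^2/N$, a soft-thresholding risk. The bias in $\cR^2$ is governed by the calibrated thresholds $\tau_j$, while the bias in $r^2$ is governed by $\lambda$. The condition $|J|L^2\le c_0N$ serves only to make this difference harmless. Our proof of Theorem~\ref{theo:soft} needs Gaussian rows and a small risk, and we do not address what happens without them.

\appendix

\section{Proof of Theorem~\ref{theo:soft}}\label{sec:soft}

We first normalize the problem. Put
\[
A=\frac{\bX\Sigma^{-1/2}}{\sqrt N},\qquad\varepsilon=\frac\xi{\sigma_\xi},\qquad t_j=\frac{\sqrt N\lambda}{\sigma_\xi\sqrt{\sigma_j}},\qquad\hat w=\frac{\sqrt N}{\sigma_\xi}\Sigma^{1/2}(\hat\beta-\beta^\star).
\]
Then $\sqrt NA$ and $\varepsilon$ have independent standard Gaussian entries, $J=\{j:|\theta_j|>t_j\}$, and $\hat w$ minimizes
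\[
\cL(w)=\tfrac12\|\varepsilon-Aw\|^2+f(w),\qquad f(w)=\sum_{j=1}^pt_j|\theta_j+w_j|.
\]
Write $d=d_q$. The ratio $a=t_j/\tau_j$ does not depend on $j$. By \eqref{eq:calib} and $d<q<N$,
\begin{equation}\label{eq:a}
a=\frac{1-q/N}{\sqrt{1-d/N}},\qquad 0<1-\frac qN\le a\le1.
\end{equation}

\subsection{Soft thresholding}

For $h\in\bR^p$, let
\[
P_h(w)=\tfrac12\|w\|^2-\inr{h,w}+f(w)/a,\qquad M(h)=\min_wP_h(w).
\]
The minimizer $\Delta=\Delta(h)$ has coordinates $\Delta_j=S_{\tau_j}(\theta_j+h_j)-\theta_j$. Let $u=u(h)=(\theta+\Delta)_{J^c}$. Since $P_h$ is $1$-strongly convex,
\begin{equation}\label{eq:strong}
P_h(w)\ge M(h)+\tfrac12\|w-\Delta\|^2,\qquad\text{with equality if }w=\Delta+\kappa u,\ |\kappa|\le1.
\end{equation}
Equality holds because $f$ is affine on this segment, whose midpoint is the minimizer $\Delta$. From now on $h\sim\cN(0,I_p)$, so that $\cR^2=\bE\|\Delta\|^2$. The next lemma is a form of the classical risk bounds for soft thresholding \cite{DJ94}.

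\begin{Lemma}\label{lem:risk}
We have
\[
\frac13\sum_{j=1}^p\Big(D(\tau_j)+\min\{\theta_j^2,\tau_j^2\}\Big)\le\cR^2\le d+\|\theta_{J^c}\|^2+2\sum_{j\in J}(1+\tau_j^2).
\]
In particular, $d+\|\theta_{J^c}\|^2\le3\rho^2$.
\end{Lemma}

\begin{proof}
The number $\Delta_j$ is the point of $[h_j-\tau_j,h_j+\tau_j]$ nearest to $-\theta_j$. Hence
\[
(|h_j|-\tau_j)_+\le|\Delta_j|\le|h_j|+\tau_j,\qquad|\Delta_j|\le\max\big\{|\theta_j|,(|h_j|-\tau_j)_+\big\}.
\]
Also, $|\Delta_j|\ge\min\{|\theta_j|,\tau_j\}$ whenever $h_j\theta_j\le0$, which has probability at least $1/2$. Square, take expectations and sum. For the last claim, note that $|\theta_j|\le t_j\le\tau_j$ on $J^c$.
\end{proof}

\begin{Lemma}\label{lem:typical}
If $\rho\le\sqrt N$, there is a closed set $E\subset\bR^p$ with $\bP\{h\in E\}\ge1/2$ on which
\begin{gather*}
\|\Delta\|=\cR+O(1),\qquad M(h)=\bE M+O(\rho),\\
\inr{h,\Delta}=q+O(\sqrt N+\rho^2),\qquad\inr{h,u}=q+O(\sqrt N+\rho^2).
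\end{gather*}
\end{Lemma}

\begin{proof}
All four quantities are continuous in $h$. By Markov's inequality, it suffices to prove the four estimates in $L^1$.

The map $h\mapsto\|\Delta\|$ is $1$-Lipschitz, and $\nabla M=-\Delta$. The Poincar\'e inequality therefore gives $\Var\|\Delta\|\le1$ and $\Var M\le\cR^2$. These imply the first two estimates.

For $j\in J^c$ we have $u_j=S_{\tau_j}(\theta_j+h_j)$, so $|u_j|\le|\theta_j|+|S_{\tau_j}(h_j)|$. By Lemma~\ref{lem:gauss},
\[
\bE h_ju_j=Q(\tau_j)+O(\theta_j^2),\qquad\bE(h_ju_j)^2\le2\theta_j^2+6Q(\tau_j).
\]
By independence, $\inr{h,u}$ has mean $q+O(\rho^2)$ and variance $O(\rho^2+q)=O(N)$. Finally,
\[
\inr{h,\Delta}-\inr{h,u}=\inr{h_J,\Delta_J}-\inr{h,\theta_{J^c}},
\]
and this has $L^1$ norm at most $\sqrt{|J|}\,\cR+\|\theta_{J^c}\|=O(\rho^2+\sqrt N)$.
\end{proof}

\subsection{Stochastic Argument}

We may assume $\delta\rho\ge1$, since otherwise the probability bound is trivial. Together with $\rho\le\delta\sqrt N$, this gives
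\begin{equation}\label{eq:scales}
\rho\le\delta\rho^2,\qquad\sqrt N+\rho^2\le2\delta\rho\sqrt N\le2\delta^2N.
\end{equation}
Outside an event of probability $2e^{-c\delta^2\rho^2}$ we have $|\|\varepsilon\|-\sqrt N|\le\delta\rho$. We condition on such an $\varepsilon$ and put $m=\sqrt N\|\varepsilon\|=N+O(\delta\rho\sqrt N)$.

Let $K=\{w:\|w\|\le2\rho\}$. We have
\[
\cL(w)=\max_{v\in\bR^N}\Big\{\inr{v,\sqrt N\varepsilon-\sqrt NAw}-\frac N2\|v\|^2\Big\}+f(w).
\]
With independent $g\sim\cN(0,I_N)$ and $h\sim\cN(0,I_p)$, the auxiliary objective of the CGMT is
\[
\ell(w)=\max_{v\in\bR^N}\Big\{\big\langle v,\sqrt N\varepsilon+\|w\|g\big\rangle-\|v\|\inr{h,w}-\frac N2\|v\|^2\Big\}+f(w)=\frac{e(w)_+^2}{2N}+f(w),
\]
where $e(w)=\big\|\sqrt N\varepsilon+\|w\|g\big\|-\inr{h,w}$. For every nonempty closed $F\subset K$ and every $x\in\bR$, Lemma~\ref{lem:cgmt} gives
\begin{equation}\label{eq:cgmt}
\bP\{\min_F\cL\le x\}\le2\,\bP\{\min_F\ell\le x\},\qquad\bP\{\min_K\cL\ge x\}\le2\,\bP\{\min_K\ell\ge x\}.
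\end{equation}
Here we apply the lemma with $\|v\|\le H$ and let $H\to\infty$. This is legitimate because, for each realization, the maximizers $v$ are bounded uniformly over $w\in K$.

Let $\Omega$ be the event on which
\[
\big|\|g\|-\sqrt N\big|\le\delta\rho,\qquad|\inr{\varepsilon,g}|\le\delta\rho\|\varepsilon\|,\qquad\|h-h'\|\le\delta\rho\ \text{ for some }h'\in E.
\]
By Lemma~\ref{lem:standard}, $\bP(\Omega^c)\le Ce^{-c\delta^2\rho^2}$.

\subsection{Deterministic Argument}

Work on $\Omega$, fix such an $h'$, and write $\Delta=\Delta(h')$ and $u=u(h')$. For $0\le s\le2\rho$,
\[
\|\sqrt N\varepsilon+sg\|-m=\frac{2s\sqrt N\inr{\varepsilon,g}+s^2\|g\|^2}{\|\sqrt N\varepsilon+sg\|+m}=\frac{N(s^2+O(\delta\rho^2))}{2N(1+O(\delta))}=\frac{s^2}2+O(\delta\rho^2).
\]
Hence, uniformly on $K$,
\begin{equation}\label{eq:e}
e(w)=m+\tfrac12\|w\|^2-\inr{h',w}+O(\delta\rho^2).
\end{equation}
Define the loss from taking the tangent at $Na$ by
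\[
\Gamma(w)=\frac{e(w)_+^2}{2N}-ae(w)+\frac{Na^2}2,\qquad\text{so that}\qquad0\le\Gamma(w)\le\frac{(e(w)-Na)^2}{2N}.
\]
Let $\mu=a(m+\bE M)-Na^2/2$. This number does not depend on $(g,h)$. By \eqref{eq:e}, Lemma~\ref{lem:typical} and \eqref{eq:scales}, uniformly on $K$,
\begin{equation}\label{eq:key}
\ell(w)=\mu+a\big(P_{h'}(w)-M(h')\big)+\Gamma(w)+O(a\delta\rho^2).
\end{equation}

\paragraph{The test point.}
Let $w_\kappa=\Delta+\kappa u$ for $|\kappa|\le\delta$. We have $\|\Delta\|=\cR+O(\delta\rho)$ and $\|u\|\le\|\Delta\|+\|\theta_{J^c}\|\le3\rho$, so $w_\kappa\in K$. Since $d\le3\rho^2\le N/2$, equation \eqref{eq:a} gives $Na=N-q+O(\rho^2)$. Thus \eqref{eq:e}, Lemma~\ref{lem:typical} and \eqref{eq:scales} yield
\begin{equation}\label{eq:slope}
e(w_\kappa)-Na=-\kappa q+O(\delta\rho\sqrt N).
\end{equation}
We choose $\kappa$ as follows.
\begin{enumerate}
\item If $q\le N/2$, then $a\ge1/2$. Take $\kappa=0$. Then $\Gamma(w_\kappa)=O(\delta^2\rho^2)=O(a\delta^2\rho^2)$.
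\item If $q>N/2$, note that the error term in \eqref{eq:slope} is $O(\delta^2N)$. For small $\delta_0$, the continuous function $\kappa\mapsto e(w_\kappa)-Na$ therefore changes sign on $[-\delta,\delta]$. Take a zero of it. Then $\Gamma(w_\kappa)=0$.
\end{enumerate}
In both cases, the equality in \eqref{eq:strong} gives $P_{h'}(w_\kappa)-M(h')=\kappa^2\|u\|^2/2=O(\delta^2\rho^2)$. Now use \eqref{eq:key} at $w_\kappa$, and then at a general $w$ together with \eqref{eq:strong} and $\Gamma\ge0$. For an absolute constant $C_1$, we obtain
\begin{equation}\label{eq:two}
\min_K\ell\le\mu+C_1a\delta\rho^2,\qquad\ell(w)\ge\mu+\frac a2\|w-\Delta\|^2-C_1a\delta\rho^2\quad\text{for all }w\in K.
\end{equation}

\subsection{End of the proof of Theorem~\ref{theo:soft}}

Let $F=\{w\in K:|\|w\|-\cR|\ge C_2\sqrt\delta\rho\}$. Since $\|\Delta\|=\cR+O(\delta\rho)$ on $\Omega$, we can choose the absolute constant $C_2$ so that $\|w-\Delta\|^2>6C_1\delta\rho^2$ for all $w\in F$. For small $\delta_0$, the set $F$ contains the boundary of $K$.

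With $x=\mu+2C_1a\delta\rho^2$, the inequalities \eqref{eq:two} give $\min_K\ell<x<\min_F\ell$ on $\Omega$. By \eqref{eq:cgmt}, with conditional probability at least $1-4\bP(\Omega^c)$,
\[
\min_K\cL<x<\min_F\cL.
\]
On this event the convex set $\{\cL<x\}$ meets $K$ and avoids $F$. In particular it avoids the boundary of $K$, and so it lies in $K\setminus F$. It contains every minimizer $\hat w$. Integrating over $\varepsilon$ completes the proof.\qed

\section{Proof of Theorem~\ref{theo:upper}}\label{sec:upper}

In the normalization of Appendix~\ref{sec:soft}, the rate is
\[
R^2:=\frac{Nr^2}{\sigma_\xi^2}=|J|+B^2+\frac{Nd}{N-d},\qquad B^2:=\sum_{j\in J}t_j^2+\|\theta_{J^c}\|^2=\sum_{j=1}^p\min\{\theta_j^2,t_j^2\}.
\]
Note that Assumption~\ref{ass:upper} implies Assumption~\ref{ass:lower}. The implied constants below do not depend on $c_0$, once $c_0$ is small enough.

\subsection{Comparison of the two rates}

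\begin{Lemma}\label{lem:compare}
Under Assumption~\ref{ass:lower}, $d\le N/2$ and $R\lesssim\cR\asymp\rho$. Under Assumption~\ref{ass:upper}, also $\rho\lesssim R$.
\end{Lemma}

\begin{proof}
Since $t_j\le\tau_j$, Lemma~\ref{lem:risk} gives $B^2+d\le3\cR^2$. For the first claim it therefore suffices to show that $d\le N/2$ and $|J|\lesssim\cR^2$.

In the isotropic case (item 1), all $t_j$ equal some $t\ge1$, so $|J|\le B^2$. Also $Q(z_q)=q/|J^c|<c_0$, so $z_q$ exceeds any prescribed constant when $c_0$ is small. By Lemma~\ref{lem:gauss},
\begin{equation}\label{eq:diso}
d\asymp q/z_q^2,
\end{equation}
and hence $d\le N/2$.

In the diagonal case (item 2), $d\le R^2\le c_0N$. The condition on $\lambda$ says that $\sum_jQ(t_j/8)\le N$. By Lemma~\ref{lem:gauss} and $\tau_j\ge t_j$,
\[
q=\sum_{j\in J^c}Q(\tau_j)\le\frac N4+Cd\le\frac N2 .
\]
So $\tau_j\le2t_j$ by \eqref{eq:a}. Each $j\in J$ then satisfies $D(\tau_j)+\min\{\theta_j^2,\tau_j^2\}\ge D(2t_j)+t_j^2\gtrsim1$, and Lemma~\ref{lem:risk} gives $|J|\lesssim\cR^2$.

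Now let Assumption~\ref{ass:upper} hold. By Lemma~\ref{lem:risk}, we only need $\sum_{j\in J}\tau_j^2\lesssim R^2$. If $q\le N/2$, this follows from $\tau_j\le2t_j$. If $q>N/2$, we are in the isotropic case, and $N/(2|J^c|)<Q(z_q)\le e^{-z_q^2/2}$ gives $z_q^2\le2L$. If $t>2^{-9}\sqrt L$, then $z_q\le2^{10}t$, so $|J|z_q^2\lesssim B^2$. Otherwise $|J|L^2\le c_0N$, and by \eqref{eq:diso},
\[
|J|z_q^2\le2|J|L\le2c_0N/L\le8c_0q/z_q^2\lesssim d.\qedhere
\]
\end{proof}

\subsection{End of the proof of Theorem~\ref{theo:upper}}

By Lemma~\ref{lem:compare}, $\rho^2\asymp R^2\le c_0N$. For small $c_0$, Theorem~\ref{theo:soft} therefore applies with $\delta=\delta_0$. It gives $\|\hat w\|\lesssim\rho\lesssim R$ with probability at least $1-Ce^{-c\rho^2}$, and $\rho^2\gtrsim|J|+d$.\qed

\section{Proof of Theorem~\ref{theo:lower}}\label{sec:lower}

In the isotropic case, Assumption~\ref{ass:lower} allows the risk to be too large for Theorem~\ref{theo:soft}. We will see that the bias dominates when this happens.

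\subsection{Lower bound for the bias}

The argument in this subsection is adapted from \cite[Appendix~B.1]{LS26}.

\begin{Proposition}\label{prop:bias}
If $\Sigma=I_p$ and $1\le|J|\le N$, then $B\le21\|\hat w\|$ with probability at least $1-2e^{-|J|/8}$.
\end{Proposition}

\begin{proof}
Write $t=t_j$ and $b_j=\min\{|\theta_j|,t\}$, so that $B=\|b\|$. Let $I$ index $N$ largest values of $|\theta_j|$; then $I\supset J$. Let $A_j$ be the columns of $A$, and $A_I$ the submatrix of those in $I$. Put $\hat\theta=\theta+\hat w$ and $\hat v=\varepsilon-A\hat w$. The optimality conditions are
\begin{equation}\label{eq:kkt}
|\inr{A_j,\hat v}|\le t\ \text{ for all }j,\qquad\inr{A_j,\hat v}=t\sign(\hat\theta_j)\ \text{ if }\hat\theta_j\ne0.
\end{equation}
Almost surely, no $N+1$ columns lie on one affine hyperplane, whatever signs are attached to them. So $\hat\theta$ has at most $N$ nonzero coordinates, and therefore $\|b_{I^c}\|\le\|\theta_{I^c}\|\le\|\hat w\|$.

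Let $\Pi$ be the projection onto the convex set $V=\{v:|\inr{A_j,v}|\le t\text{ for all }j\notin I\}$. By \eqref{eq:kkt}, $\hat v\in V$ and $\inr{A\hat\theta_{I^c},v-\hat v}\le0$ for all $v\in V$. That is,
\[
\hat v=\Pi(\hat v+A\hat\theta_{I^c})=\Pi(\varepsilon+A\theta_{I^c}-A\hat w_I).
\]
The vector $v_0=\Pi(\varepsilon+A\theta_{I^c})$ is independent of $A_I$, and $\|\hat v-v_0\|\le\|A\hat w_I\|$. With probability at least $1-e^{-N/2}$ we have $\|A_I\|_{\rm op}\le3$, and then $\|A_I^\top(\hat v-v_0)\|\le9\|\hat w\|$.

Let $T=\{j\in I:\theta_j\inr{A_j,v_0}\le0\}$, and take $j\in T$. If $|\hat w_j|<|\theta_j|$, then $\hat\theta_j$ has the sign of $\theta_j$, and \eqref{eq:kkt} gives $|\inr{A_j,\hat v-v_0}|\ge t$. So in all cases $b_j\le|\hat w_j|+|\inr{A_j,\hat v-v_0}|$, and hence $\|b_T\|\le10\|\hat w\|$.

Given $v_0$, the indices of $I$ belong to $T$ independently, each with probability at least $1/2$. By Hoeffding's inequality,
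\[
\bP\Big\{\|b_T\|^2<\tfrac14\|b_I\|^2\Big\}\le\exp\bigg(-\frac{\|b_I\|^4}{8\sum_{j\in I}b_j^4}\bigg)\le\exp\Big(-\frac{\|b_I\|^2}{8t^2}\Big)\le e^{-|J|/8}.
\]
Outside the two exceptional events, $B\le2\|b_T\|+\|b_{I^c}\|\le21\|\hat w\|$.
\end{proof}

\subsection{End of the proof of Theorem~\ref{theo:lower}}

By Lemma~\ref{lem:compare}, $\rho\asymp\cR$. Fix an absolute constant $\delta\le\delta_0$ for which the error $C\sqrt\delta\rho$ in Theorem~\ref{theo:soft} is at most $\cR/2$.

Suppose $\rho\le\delta\sqrt N$. Then $\|\hat w\|\ge\cR/2\gtrsim R$ with probability at least $1-Ce^{-c\rho^2}$, and $\rho^2\ge|J|$. For small $c_0$ this covers the diagonal case, because there Assumption~\ref{ass:upper} holds and $\rho^2\lesssim R^2\le c_0N$.

It remains to treat the isotropic case with $\rho>\delta\sqrt N$. Since $1\le t\le z_q$, Lemma~\ref{lem:risk} and \eqref{eq:diso} give
\[
\delta^2N<\rho^2\lesssim d+z_q^2B^2\lesssim N/z_q^2+z_q^2B^2 .
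\]
For small $c_0$, the threshold $z_q$ is so large that the first term can be absorbed on the left. Thus $B^2\gtrsim N/z_q^2\gtrsim d$. As $|J|\le B^2$ and $d\le N/2$, we get $R\lesssim B$, and Proposition~\ref{prop:bias} completes the proof.\qed

\section{Technical Background}\label{sec:tools}

\subsection{Convex Gaussian Min-max Theorem}

\begin{Lemma}[{\cite[Theorem 3]{TOH15}}]\label{lem:cgmt}
Let $F\subset\bR^p$ and $U\subset\bR^N$ be nonempty compact sets, and let $\psi:F\times U\to\bR$ be continuous. Let $\mathbf G\in\bR^{N\times p}$, $g\in\bR^N$ and $h\in\bR^p$ have independent standard Gaussian entries, and put
\begin{align*}
\Phi&=\min_{w\in F}\max_{v\in U}\big\{\inr{v,\mathbf Gw}+\psi(w,v)\big\},\\
\phi&=\min_{w\in F}\max_{v\in U}\big\{\|w\|\inr{g,v}-\|v\|\inr{h,w}+\psi(w,v)\big\}.
\end{align*}
Then $\bP\{\Phi\le x\}\le2\bP\{\phi\le x\}$ for every $x\in\bR$. If $F$ and $U$ are convex and $\psi$ is convex in $w$ and concave in $v$, then also $\bP\{\Phi\ge x\}\le2\bP\{\phi\ge x\}$.
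\end{Lemma}

\subsection{Standard inequalities}

\begin{Lemma}[see \cite{BLM13,Ver18}]\label{lem:standard}
Let $h\sim\cN(0,I_n)$ and $x>0$.
\begin{enumerate}
\item (Poincar\'e) $\Var\psi(h)\le\bE\|\nabla\psi(h)\|^2$ for every locally Lipschitz $\psi\in L^2$.
\item (Isoperimetry) If $E$ is closed and $\bP\{h\in E\}\ge1/2$, then $\bP\{\operatorname{dist}(h,E)>x\}\le e^{-x^2/2}$.
\item $\bP\{|\|h\|-\sqrt n|>x\}\le2e^{-cx^2}$, and $\bP\{|\inr{h,v}|>x\|v\|\}\le e^{-x^2/2}$ for fixed $v$.
\item An $n\times n$ standard Gaussian matrix has operator norm at most $3\sqrt n$ with probability at least $1-e^{-n/2}$.
\item (Hoeffding) For independent $Y_j\in[0,y_j]$, $\bP\{\sum_j(Y_j-\bE Y_j)\le-x\}\le\exp(-2x^2/\sum_jy_j^2)$.
\end{enumerate}
\end{Lemma}

\subsection{Gaussian calculations}

\begin{Lemma}\label{lem:gauss}
For $\tau>0$ and $b\in\bR$, the following hold.
\begin{enumerate}
\item $\bE[GS_\tau(G+b)]=Q(\tau)+O(b^2)$.
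\item $0<D(\tau)<Q(\tau)$ and $\bE[G^2S_\tau(G)^2]\le3Q(\tau)$.
\item $Q(\tau)\le e^{-\tau^2/2}$, and $D(\tau)\asymp Q(\tau)/\tau^2$ for $\tau\ge1$.
\item $Q(\tau)\le\frac14Q(\tau/8)+CD(\tau)$.
\end{enumerate}
\end{Lemma}

\begin{proof}
Gaussian integration by parts gives $\bE[GS_\tau(G+b)]=\bP\{|G+b|>\tau\}$. This is an even function of $b$ whose second derivative is bounded by $1$, which proves item 1.

In particular, $D(\tau)=\bE S_\tau(G)^2<\bE[GS_\tau(G)]=Q(\tau)$. A second integration by parts gives $\bE[G^2S_\tau(G)^2]=D(\tau)+2Q(\tau)$, which proves item 2.

Let $\varphi$ be the standard Gaussian density. The first bound in item 3 follows from $\varphi(\tau+x)\le e^{-\tau^2/2}\varphi(x)$ for $x\ge0$. For the second, take $k=0$ and $k=2$ in
\[
\int_0^\infty x^k\varphi(\tau+x)\,dx=\frac{\varphi(\tau)}{\tau^{k+1}}\int_0^\infty y^ke^{-y-y^2/(2\tau^2)}\,dy,
\]
where the last integral is of order $1$ for $\tau\ge1$.

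Item 4 holds because $Q(\tau)/Q(\tau/8)\to0$ as $\tau\to\infty$, while $D$ is bounded below on bounded intervals.
\end{proof}

\end{document}
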